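# When the two definitions of metabasins agree: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Winkler bounded from below the probability that the metabasins read off a trajectory agree with the valleys of an energy landscape. Their bounds for the outer inclusion hold only at sufficiently low temperature, and have nonpositive limits as the temperature tends to zero. We determine the probability of disagreement to first order, with absolute constants, for every reversible chain and every partition. When sojourns explore the inner parts of the valleys, this gives a necessary and sufficient condition for agreement with high probability. We also find the exact low-temperature rate of full agreement. The known exponent 2Kε improves to (K−1)ε, which is optimal up to an additive 2ε. The main tool is a two-sided birthday theorem for arbitrary reversible chains.

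## 1. Setting and previous results

### Definitions

Let $X$ be an irreducible reversible Markov chain on a finite set $S$, with transition matrix $p$ and stationary law $\pi$. Partition $S$ into at least two blocks and mark one state in each. Write $\mathcal M$ for the set of marked states, called *metastates*, and $V(y)$ for the block of $y\in\mathcal M$. Each block has a prescribed *core* $V_<(y)$, with $y\in V_<(y)\subseteq V(y)$.

Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times at which $X$ changes block. *Sojourn $j$* is the interval $[\sigma_j,\sigma_{j+1})$, and $V(Y_j)$ is the block in which it is spent.

Fix integers $K\ge2$ and $1\le k\le K$, and put $T=\sigma_K$. A time $1\le t\le T$ is a *cut time* if
$$\{X_0,\dots,X_{t-1}\}\cap\{X_t,\dots,X_T\}=\emptyset .$$
The cut times split the trajectory into pieces with disjoint ranges. These ranges are the *path-dependent metabasins* [H, AW]. Let $\mathcal V(x)$ be the one containing $x$, or $\emptyset$ if $x$ is not visited. Define
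$$
\begin{aligned}
\mathcal A_{k,K}&=\{\mathcal V(Y_j)\subseteq V(Y_j)\text{ for all }j<k\},\\
\mathcal D_{k,K}&=\{Y_j\ne Y_l\text{ whenever }j<k,\ j<l\le K\},\\
\mathcal G_{k,K}&=\mathcal D_{k,K}\cap\{V_<(Y_j)\subseteq\mathcal V(Y_j)\subseteq V(Y_j)\text{ for all }j<k\}.
\end{aligned}
$$
We call $\mathcal G_{k,K}$ *full agreement*. It is contained in $\mathcal A_{k,K}$.

A sojourn in $V(y)$ is *thorough* if it visits $y$, and visits all of $V_<(y)$ between its first and last visits to $y$, inclusive. Put
$$\theta=\max_{x\in S}\mathbb P_x(\text{sojourn }0\text{ is not thorough}).$$
We assume $\theta<1$, which holds whenever the blocks are connected.

### Energy landscapes

In [AW], $S$ is a connected graph with an injective energy $E$. On edges,
$$p(x,x')=e^{-\beta(E(x')-E(x))^++o(\beta)}\qquad(\beta\to\infty),$$
and downhill probabilities have positive limits. The main example is the Metropolis chain, $p(x,x')=e^{-\beta(E(x')-E(x))^+}/(1+\deg x)$.

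At each aggregation level there are two kinds of blocks. A *valley* $V(m)$ is marked at a local minimum $m$, and its core is its inner part $V_<(m)$. Every remaining state is *non-assigned* and forms a singleton block. Let $s_m$ be the lowest state on the outer boundary of $V(m)$. We use two facts from [AW], with the numbering of the arXiv version.

* **(F1)** Every local minimum lies in a valley. The outer boundary of a valley consists of non-assigned states (Definition 1.5 and Lemma 1.15).
* **(F2)** We have $\theta\le(\max_m|V_<(m)|+2)\delta_{\max}$, where $\delta_{\max}$ is an explicit quantity that, for a fixed landscape, tends to zero exponentially in $\beta$ (Theorem 2.3 and the proof of Theorem 3.17(a)).

Put $\tilde E(m)=E(s_m)$ for a valley and $\tilde E(s)=E(s)$ for a non-assigned state. Given $\varepsilon>0$, let $\eta$ be the minimum over $y\in\mathcal M$ of the number of metastates $w\ne y$ such that $V(w)$ is adjacent to $V(y)$ and $\tilde E(w)\le\tilde E(y)+\varepsilon$.

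In terms of the connectivity parameters $\eta_1,\eta_2,\eta_3$ of [AW], this is $\eta_2\wedge\eta_3$. As in the path count of their Lemma 3.16, a state is not counted as its own neighbour.

### The best previous result

**Theorem** ([AW, Theorem 3.17]). *Suppose that the chain has metabasins of order $\varepsilon$ (the conditions are recalled in Section 7). For sufficiently large $\beta$, $k<K$ and $0<\delta\le((\eta_1\wedge(\eta_2-1)-1)e^{-2\beta\varepsilon})^K$:*

* (a) $\mathbb P_y(V_<(Y_k)\subseteq\mathcal V(Y_k))\ge1-(\max_m|V_<(m)|+2)\delta_{\max}$;
* (b) $\mathbb P_y(\mathcal A_{k,K})\ge1-k(\delta_{\max}+1-\delta)$;
* (c) *if $\eta\ge K$, then* $\mathbb P_y(\mathcal A_{K,K})\ge\eta(\eta-1)\cdots(\eta-K+1)(1-\delta_{\max})^{K-1}e^{-2K\varepsilon\beta}$.

As $\beta\to\infty$, the bound in (a) tends to one, and we leave it unchanged. The bound in (b) tends to $1-k$, and the bound in (c) tends to zero. I know of no later improvement. The subject is also treated in the thesis [W], whose full text I have not compared.

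## 2. New results

For distinct $y,w\in\mathcal M$, put
$$c(y,w)=\sum_{x\in V(y),\,x'\in V(w)}\pi(x)p(x,x').$$
Set $c(y,y)=0$, $\mu(y)=\sum_wc(y,w)$ and $Q(y,w)=c(y,w)/\mu(y)$. The matrix $Q$ has zero diagonal and is reversible with respect to $\mu$. Let $Z$ be the corresponding chain, and define
$$
r_n(x)=\sum_{t=2}^nQ^t(x,x),\qquad
\Lambda_{k,K}(y)=\sum_{j=0}^{k-1}(Q^jr_{K-j})(y),\qquad
\Lambda_K=\max_y\Lambda_{K,K}(y),
$$
$$
\Delta_{k,K}(y)=\sum_{j=0}^{\min(k-2,K-3)}\ \sum_{x,w}Q^j(y,x)\,Q(x,w)^2\,Q(w,x),\qquad
\rho=\max_xQ^2(x,x).
$$
Thus $\rho$ is the largest probability of an immediate jump back and forth.

**Theorem A.** *For every reversible chain, every partition as above, and every $y\in\mathcal M$, the following hold.*

(i) *Two-sided bound:*
$$\frac{(1-\theta)^{2K}\Lambda_{k,K}(y)}{7000(1+\Lambda_K)}\le\mathbb P_y(\mathcal G_{k,K}^c)\le\Lambda_{k,K}(y)+2K\theta .$$

(ii) *First-order formula:*
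$$\Big|\mathbb P_y(\mathcal G_{k,K}^c)-\big(\Lambda_{k,K}(y)-\Delta_{k,K}(y)\big)\Big|\le300\sqrt{\Lambda_K}\,\Lambda_{k,K}(y)+2K\theta .$$

(iii) *Failure for large $\Lambda_K$:*
$$\min_y\mathbb P_y(\mathcal G_{K,K})\le20\Lambda_K^{-1/2}+2K\theta .$$

(iv) *We have $\rho\le\Lambda_K\le\binom K2\rho$ and $\Lambda_{k,K}(y)\le k(K-1)\rho$.*

The constants are not optimized. In particular, (b) and (c) can be replaced by
$$\mathbb P_y(\mathcal G_{k,K})\ge1-k(K-1)\rho-2K\theta,\qquad
\mathbb P_y(\mathcal G_{K,K})\ge1-\tbinom K2\rho-2K\theta. \tag{1}$$
These bounds concern a smaller event and need no assumption on temperature, barriers or connectivity.

**Corollary.** *Consider any sequence of chains, partitions and horizons $K\ge3$ with $K\theta\to0$. Let $\mathcal E$ be either $\mathcal A_{K,K}$ or $\mathcal G_{K,K}$. Then*
$$\min_y\mathbb P_y(\mathcal E)\to1\iff\Lambda_K\to0,
\qquad\text{and}\qquad
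\Lambda_K\to\infty\ \Longrightarrow\ \min_y\mathbb P_y(\mathcal E)\to0 .$$
*For bounded $K$, the condition $\Lambda_K\to0$ is equivalent to $\rho\to0$.*

The next theorem uses the parameters of [AW]. Let $a$ be the largest number of edges between two distinct blocks. Let $\kappa$ be the ratio of the maximum to the minimum, over edges, of
$$\pi(x)p(x,x')e^{\beta\max(E(x),E(x'))}. \tag{2}$$
For the Metropolis chain, $\kappa=1$. In general $\kappa=e^{o(\beta)}$, because $\pi(x)/\pi(x')=e^{-\beta(E(x)-E(x'))+o(\beta)}$ by detailed balance. Put $b=\kappa ae^{\beta\varepsilon}$.

**Theorem B.** *Consider the valleys of [AW] at any level with at least two blocks.*

(i) *If $\eta>\min(k,K-1)$, then for every $\beta$,*
$$\mathbb P_y(\mathcal G_{k,K})\ge(1-\theta)^{2K}\prod_{j=1}^{K-1}\Big(1+\frac{b\,(j\wedge k)}{\eta-(j\wedge k)}\Big)^{-1}. \tag{3}$$

(ii) *For a fixed landscape,*
$$\lim_{\beta\to\infty}-\frac1\beta\log\mathbb P_y(\mathcal G_{K,K})=\min\sum_{j=0}^{K-1}\big(\tilde E(y_{j+1})-\tilde E(y_j)\big)^+ .$$
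*The minimum is over self-avoiding paths $y=y_0,\dots,y_K$ of adjacent metastates, with $\min\emptyset=\infty$.*

(iii) *For all $K\ge4$ and $0<\varepsilon'<\varepsilon$, there are a landscape satisfying all hypotheses of (c) and a metastate $y$ such that*
$$\mathbb P_y(\mathcal A_{K,K})\le e^{-(K-3)\varepsilon'\beta+o(\beta)}.$$

For a fixed landscape, the right side of (3) is $e^{-(K-1)\varepsilon\beta+o(\beta)}$. It therefore exceeds the bound in (c) by a factor $e^{(K+1)\varepsilon\beta+o(\beta)}$. By (iii), no exponent below $(K-3)\varepsilon$ is possible. Along a sequence of landscapes, the same bound (3) tends to one if $K\theta\to0$ and $bkK/\eta\to0$.

Section 7 shows that the coefficient $\binom K2$ in (1) is sharp. It also finds the exact range of agreement for a class of disordered landscapes on the hypercube.

**Related work and methods.** Self-intersection times have been studied for walks on groups [A], for chains with uniform stationary law [KMPT], and for non-backtracking walks [B+, D]. Second-moment estimates for intersections of two independent chains appear in [LPS, PSSS]. Theorem C below needs no symmetry, mixing or degree assumption, and I have not found it in the literature. Its proof borrows three classical ideas: the determinant formula for loop-erased walk [LL], Khasminskii's restarting argument, and the fact that a potential with bounded Green potential is form-bounded (see [AS] for the last two). The versions needed are proved below.

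## 3. Reduction to the chain $Z$

**Lemma 1.** *Suppose that sojourns $0,\dots,K-1$ are thorough. If $\mathcal D_{k,K}$ holds, so does $\mathcal G_{k,K}$. If $Y_j=Y_l$ for some $j<k$ and $j<l\le K-1$, then $\mathcal A_{k,K}$ fails.*

*Proof.* No cut time separates two visits to the same state. Hence $V_<(Y_j)\subseteq\mathcal V(Y_j)$ for $j<K$.

On $\mathcal D_{k,K}$, the times $\sigma_1,\dots,\sigma_k$ are cut times. For $j<k$, the piece containing the visits to $Y_j$ therefore lies within sojourn $j$. This gives $\mathcal V(Y_j)\subseteq V(Y_j)$.

In the second case, the state $Y_j$ is visited in both sojourns $j$ and $l$. Thus $\mathcal V(Y_j)$ contains $X_{\sigma_{j+1}}\notin V(Y_j)$. ∎

For a path $\gamma=(y_0,\dots,y_K)$, write $Q(\gamma)=\prod_jQ(y_j,y_{j+1})$.

**Lemma 2.** *For every such path,*
$$\mathbb P_{y_0}\big((Y_0,\dots,Y_K)=\gamma,\text{ sojourns }0,\dots,K-1\text{ are thorough}\big)\ge(1-\theta)^{2K}Q(\gamma),$$
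$$\mathbb P_{y_0}\big((Y_0,\dots,Y_K)=\gamma,\text{ sojourn }j\text{ visits }y_j\text{ for all }j<K\big)\le(1-\theta)^{-K}Q(\gamma).$$

*Proof.* Fix $y\in\mathcal M$. For $x\in V(y)$, let $h(x)$ be the probability that a sojourn started at $x$ visits $y$. Then $1-\theta\le h(x)\le1$.

For $w\neq y$, let $f(w)$ be the probability that the chain started at $y$ exits $V(y)$ into $V(w)$ without first returning to $y$. Reversing the part of this path inside $V(y)$ gives
$$\pi(y)f(w)=\sum_{x\in V(y),\,x'\in V(w)}\pi(x)h(x)p(x,x').$$
Consequently $q(w)=f(w)/\sum_{w'}f(w')$ satisfies
$$(1-\theta)Q(y,w)\le q(w)\le(1-\theta)^{-1}Q(y,w).$$

Let $\mathcal H$ be either "sojourn 0 is thorough" or "sojourn 0 visits $y$". Both events are determined by the path up to the sojourn's last visit to $y$. Decomposing at that visit gives
$$\mathbb P_x(\mathcal H,\,Y_1=w)=\alpha(x)f(w),$$
where $\alpha(x)$ does not depend on $w$. Summing over $w$ shows that this probability equals $\mathbb P_x(\mathcal H)q(w)$. Now apply the strong Markov property at $\sigma_1,\dots,\sigma_{K-1}$. ∎

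Define
$$F_{k,K}(y)=\mathbb P_y(Z_j=Z_l\text{ for some }j<k,\ j<l\le K),$$
and put $u=(1-\theta)^{2K}\ge1-2K\theta$. Summing Lemma 2 over paths and using Lemma 1 gives
$$uF_{k,K}(y)\le\mathbb P_y(\mathcal G_{k,K}^c)\le1-u\big(1-F_{k,K}(y)\big), \tag{4}$$
$$\mathbb P_y(\mathcal A_{k,K}^c)\ge u\,\mathbb P_y(Z_j=Z_l\text{ for some }j<k,\ j<l\le K-1). \tag{5}$$

On $\mathcal G_{K,K}$, each state $Y_j$ with $j<K$ is visited by time $T$, and this can happen only in sojourn $j$. Therefore
$$\mathbb P_y(\mathcal G_{K,K})\le(1-\theta)^{-K}\big(1-F_{K,K}(y)\big). \tag{6}$$

## 4. A birthday theorem for reversible chains

**Theorem C.** *Let $Q$ be any finite irreducible reversible stochastic matrix with zero diagonal. Abbreviate $F=F_{k,K}(y)$, $L=\Lambda_{k,K}(y)$ and $\Delta=\Delta_{k,K}(y)$. Then:*

(i) $\dfrac{L}{7000(1+\Lambda_K)}\le F\le L$;

(ii) $0\le L-\Delta-F\le300\sqrt{\Lambda_K}\,L$;

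(iii) $\min_y\big(1-F_{K,K}(y)\big)\le20\Lambda_K^{-1/2}$.

### 4.1 Resolvent estimates

By the spectral theorem, $Q^t(x,x)$ is the $t$-th moment of a probability measure on $[-1,1]$. Thus
$$Q^t(x,x)\le Q^{2i}(x,x)\qquad(t\ge2i). \tag{7}$$

Fix $n\ge2$ and set $z=n/(n+1)$, so that $z^n\ge1/e$. Define
$$A=zQ,\qquad G=(I-A)^{-1},\qquad B=AG=\sum_{t\ge1}A^t,\qquad H=AGA=\sum_{t\ge2}A^t .$$
These matrices are self-adjoint on $\ell^2(\mu)$. Moreover, $G$ is positive definite and $H$ is positive semidefinite. Since $A$ has zero diagonal, we may put
$$r(x)=H(x,x)=B(x,x),\qquad\lambda=\max_x(Gr)(x).$$
The functions $r$, $Ar$ and $Br$ are all bounded by $\lambda$.

**Lemma 3.**

(a) $r_n\le e\,r$, $\ r\le6r_n$, *and* $\lambda\le24\Lambda_n$.

(b) $H(x,w)H(w,x)\le r(x)r(w)$.

(c) $\sum_wB(x,w)r(w)B(w,x)\le\lambda r(x)$.

*Proof.* (a) The first inequality follows from $z^n\ge1/e$. Bernoulli's inequality gives $(1-z^J)^{-1}\le1+n/J$ for every integer $J\ge1$.

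Take $\ell=2\lceil n/4\rceil$ and $J=n-\ell+1$. Then $n/2\le\ell\le n$ and $J\ge n/3$. Use (7), and group the even times into consecutive groups of size $\ell/2$. This gives
$$r(x)\le2\sum_{i\ge1}z^{2i}Q^{2i}(x,x)\le\frac{2r_\ell(x)}{1-z^\ell}\le6r_\ell(x)\le 6r_n(x).$$

For $j<J$ we have $r_\ell\le r_{n-j}$, so $\sum_{j<J}Q^jr_\ell\le\Lambda_n$ pointwise. Grouping the series for $G$ into groups of length $J$ gives
$$Gr_\ell\le\Lambda_n/(1-z^J)\le4\Lambda_n.$$
Hence $\lambda\le24\Lambda_n$.

(b) This is the Cauchy–Schwarz inequality for the form $\langle f,Hg\rangle_\mu$, applied to the indicators of $x$ and $w$.

(c) Let $R=\operatorname{diag}(r)$. The nonnegative matrix $GR$ has row sums at most $\lambda$, so its spectral radius is at most $\lambda$. It is similar to the self-adjoint matrix $G^{1/2}RG^{1/2}$. In the order of quadratic forms, therefore,
$$G^{1/2}RG^{1/2}\preceq\lambda I,\qquad GRG\preceq\lambda G,\qquad BRB=A(GRG)A\preceq\lambda H .$$
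Compare diagonal entries. ∎

### 4.2 Pairs of coincidences

A *coincidence* is a pair of times $(j,l)$ with $j<l$ and $Z_j=Z_l$. A *zigzag* is a pair of coincidences of the form $\{(j,j+2),(j+1,j+3)\}$. When $\Lambda_n$ is small, the next lemma shows that only zigzags can contribute at first order.

**Lemma 4.** *Let $W_n$ count the unordered pairs of distinct coincidences in $[0,n]$ that involve time $0$ and are not zigzags. Then*
$$\mathbb E_xW_n\le\big(3200\Lambda_n+240\sqrt{\Lambda_n}\big)\,r_n(x).$$

*Proof.* For $n=1$ both sides vanish, so let $n\ge2$. Give each pair the weight $z^t$, where $t$ is its largest time. This loses a factor of at most $e$. Then drop the restriction $t\le n$. We bound the weighted expectation in four cases, writing $0<t_1<t_2<t_3$.

*A shared time.* The pair involves three visits to $x$, and each such triple gives three pairs. The contribution is $3r(x)^2\le3\lambda r(x)$.

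*Disjoint intervals $(0,t_1),(t_2,t_3)$.* The contribution is $r(x)(Br)(x)\le\lambda r(x)$.

*Nested intervals $(0,t_3),(t_1,t_2)$.* The contribution is $\sum_wB(x,w)r(w)B(w,x)$. By Lemma 3(c), this is at most $\lambda r(x)$.

*Crossing intervals $(0,t_2),(t_1,t_3)$.* The zigzag $(t_1,t_2,t_3)=(1,2,3)$ is excluded. By reversibility and $B=A+H$, the contribution is
$$
\begin{aligned}
&\sum_w\big[B(x,w)^2B(w,x)-A(x,w)^2A(w,x)\big]
=\sum_w\frac{\mu(x)}{\mu(w)}\big[B(x,w)^3-A(x,w)^3\big]\\
&\qquad\le3\sum_w\frac{\mu(x)}{\mu(w)}B(x,w)H(x,w)^2+3\sum_w\frac{\mu(x)}{\mu(w)}A(x,w)^2H(x,w).
\end{aligned}
$$
By Lemma 3(b), the first of the last two sums is
$$\sum_wB(x,w)H(x,w)H(w,x)\le r(x)(Br)(x)\le\lambda r(x).$$
For the second, Lemma 3(b) and Cauchy–Schwarz give
$$
\begin{aligned}
&\sum_wA(x,w)\sqrt{A(x,w)A(w,x)}\sqrt{H(x,w)H(w,x)}\\
&\qquad\le\sqrt{r(x)}\,\Big(\sum_wA(x,w)A(w,x)\Big)^{1/2}\Big(\sum_wA(x,w)^2r(w)\Big)^{1/2}
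\le r(x)\sqrt\lambda .
\end{aligned}
$$

Adding the four cases yields $\mathbb E_xW_n\le e(8\lambda+3\sqrt\lambda)r(x)$. Now apply Lemma 3(a), noting that $6e\cdot192<3200$ and $18e\sqrt{24}<240$. ∎

*Proof of Theorem C(i) and (ii).* Let $N$ count the coincidences $(j,l)$ with $j<k$ and $l\le K$. Write $\binom N2=N'+W$, where $N'$ counts the zigzags formed from these coincidences. Then
$$\mathbb E_yN=L,\qquad\mathbb E_yN'=\Delta,\qquad\mathbb P_y(N\ge1)=F.$$
Apply the Markov property at the smallest time of each pair counted by $W$. Since $\Lambda_n$ is nondecreasing in $n$, Lemma 4 gives
$$\mathbb E_yW\le\big(3200\Lambda_K+240\sqrt{\Lambda_K}\big)L. \tag{8}$$

Mapping a zigzag to its later coincidence is injective, and misses any coincidence with the smallest first time. So $N'\le N-1$ when $N\ge1$. Together with $N-\binom N2\le\mathbf 1_{\{N\ge1\}}$, this gives
$$N-N'-W\le\mathbf 1_{\{N\ge1\}}\le N-N'.$$
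Thus $0\le L-\Delta-F\le\min(L,\mathbb E_yW)$. If $\sqrt{\Lambda_K}\le1/300$, part (ii) follows from (8). Otherwise it follows from $L\le300\sqrt{\Lambda_K}\,L$.

For (i), note that $N^2=N+2N'+2W\le3N+2W$. Hence
$$\mathbb E_yN^2\le\big(3+6400\Lambda_K+480\sqrt{\Lambda_K}\big)L\le7000(1+\Lambda_K)L .$$
Now use $(\mathbb E_yN)^2/\mathbb E_yN^2\le F\le\mathbb E_yN$. ∎

### 4.3 Large $\Lambda_K$

The second moment only bounds the worst-case intersection probability away from zero. To show that it tends to one, we use loop erasure. Keep the notation of Section 4.1 with $n=K$. Let $\mathcal S_t$ be the event that $Z_0,\dots,Z_t$ are distinct.

**Lemma 5.** *For every $y$,*
$$\sum_{t\ge0}(1-z)z^t\,\mathbb E_y\Big[\mathbf 1_{\mathcal S_t}\sum_{j=0}^tr(Z_j)\Big]\le3 .$$

*Proof.* Stop $Z$ at an independent time with law $(1-z)z^t$, $t\ge0$, and erase its loops chronologically. A walk with loop erasure $\gamma=(\gamma_0,\dots,\gamma_t)$ decomposes uniquely into the steps of $\gamma$ and, for each $j$, a closed walk at $\gamma_j$ that avoids $\gamma_0,\dots,\gamma_{j-1}$.

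Let $\mathcal M_j=\mathcal M\setminus\{\gamma_0,\dots,\gamma_{j-1}\}$, and use subscripts for principal submatrices. By Cramer's rule, the closed walks at $\gamma_j$ in $\mathcal M_j$ have total $A$-weight
$$\det(I-A)_{\mathcal M_{j+1}}\big/\det(I-A)_{\mathcal M_j}.$$
The product over $j$ telescopes. By Jacobi's complementary minor identity, it equals $\det G_\gamma$. Summing over self-avoiding paths from $y$, with $|\gamma|$ the number of steps, gives
$$\sum_\gamma(1-z)z^{|\gamma|}Q(\gamma)\det G_\gamma=1. \tag{9}$$

It remains to show that $\det G_\gamma\ge\frac13\sum_jr(\gamma_j)$. Let $\tau$ be the first positive time at which $Z$ lies on $\gamma$. For $x,w\in\gamma$, put
$$\Gamma(x,w)=\mathbb E_x[z^\tau;\,Z_\tau=w].$$
Decomposing at the successive visits to $\gamma$ gives $G_\gamma=(I-\Gamma)^{-1}$. So $\Gamma$ is self-adjoint. It has nonnegative entries and row sums at most $z$. Its eigenvalues $\xi_i$ therefore lie in $(-1,1)$ and satisfy $\sum_i\xi_i\ge0$.

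For $\xi\le1$ we have $e^{-\xi}\ge1-\xi+\xi^2/2-\xi^3/6\ge1-\xi+\xi^2/3$. Hence
$$
\begin{aligned}
\det G_\gamma&=e^{\sum_i\xi_i}\prod_i\frac{e^{-\xi_i}}{1-\xi_i}
\ge\Big(1+\sum_i\xi_i\Big)\prod_i\Big(1+\frac{\xi_i^2}{3(1-\xi_i)}\Big)\\
&\ge\frac13\sum_i\Big(\xi_i+\frac{\xi_i^2}{1-\xi_i}\Big)
=\frac13\operatorname{tr}(G_\gamma-I)=\frac13\sum_jr(\gamma_j).
\end{aligned}
$$
Insert this in (9). ∎

*Proof of Theorem C(iii).* Let $s=\min_y\mathbb P_y(\mathcal S_K)$. We may assume $s>0$. Put
$$d=\lfloor K/2\rfloor,\qquad U=\sum_{j=0}^dr(Z_j),\qquad M=\max_y\mathbb E_yU .$$

In Lemma 5, keep only the terms $d\le t\le K$. There are at least $(K+1)/2$ of them, and each has weight at least $1/(e(K+1))$. Hence $\mathbb E_y[U;\mathcal S_K]\le6e<17$. By Markov's inequality, for every $y$,
$$\mathbb P_y(U\le34/s)\ge\mathbb P_y(\mathcal S_K)-\mathbb P_y(\mathcal S_K,\,U>34/s)\ge s/2 .$$

Restart the chain at the first index $j\le d$ at which $\sum_{i\le j}r(Z_i)$ exceeds $34/s$, if there is one. The terms before that index sum to at most $34/s$. The remaining terms have conditional mean at most $M$. Thus
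$$M\le34/s+(1-s/2)M,$$
which gives $M\le68/s^2$.

Finally, Lemma 3(a) and $K\le2(d+1)$ give
$$\Lambda_K\le e\max_y\sum_{j<K}(Q^jr)(y)\le2eM\le400/s^2 .\qquad∎$$

## 5. Proofs of Theorem A and the Corollary

By (4),
$$|\mathbb P_y(\mathcal G_{k,K}^c)-F_{k,K}(y)|\le1-u\le2K\theta.$$
Together with the lower bound in (4) and Theorem C, this proves parts (i)–(iii) of Theorem A.

By (7), $r_n\le(n-1)\rho$. Also $\Lambda_{K,K}(y)\ge r_K(y)\ge Q^2(y,y)$. These two inequalities give (iv).

For $\mathcal G_{K,K}$, the Corollary follows immediately. For $\mathcal A_{K,K}$, the condition $\Lambda_K\to0$ is sufficient because $\mathcal G_{K,K}\subseteq\mathcal A_{K,K}$.

For the other two assertions about $\mathcal A_{K,K}$, inequality (5) gives
$$\mathbb P_y(\mathcal A_{K,K}^c)\ge uF_{K-1,K-1}(y).$$
Apply Section 4.1 with $n=K-1\ge2$. Then $z^K=(1-1/K)^K\ge1/4$, so
$$\Lambda_K\le z^{-K}\lambda\le96\Lambda_{K-1}.$$
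Theorem C(i) and (iii), at horizon $K-1$, finish the proof. ∎

## 6. Proof of Theorem B(i) and (ii)

Suppose that $x\in V(m)$ is adjacent to a state $s\notin V(m)$. Then $E(x)<E(s)$. Indeed, otherwise $x\ne m$ and $p(x,s)$ has a positive limit, which contradicts (F2).

By (F1), every edge between distinct blocks $V(y)$ and $V(w)$ therefore has its higher endpoint at energy $\max(\tilde E(y),\tilde E(w))$. Let $C$ be the maximum of (2). For adjacent metastates,
$$\kappa^{-1}C\,e^{-\beta\max(\tilde E(y),\tilde E(w))}\le c(y,w)\le aC\,e^{-\beta\max(\tilde E(y),\tilde E(w))}. \tag{10}$$

**(i)** Fix $y$ and put $c_0=\kappa^{-1}Ce^{-\beta(\tilde E(y)+\varepsilon)}$. By (10), every $c(y,w)$ is at most $bc_0$, and at least $\eta$ of them are at least $c_0$. A step of $Z$ from $y$ thus avoids any given set of at most $t<\eta$ metastates with probability at least
$$\frac{\eta-t}{\eta-t+bt}.$$
To avoid the coincidences counted by $F_{k,K}$, the step from $Z_j$ to $Z_{j+1}$ need only avoid $Z_0,\dots,Z_{(j\wedge k)-1}$. This is because $Z_{j+1}\ne Z_j$ holds automatically. Multiply these bounds and apply (4).

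**(ii)** Every metastate $y$ has a neighbour $w$ with $\tilde E(w)\le\tilde E(y)$. For a valley $V(m)$, take $s_m$. For a non-assigned state, take the block of a lower neighbour, which exists by (F1).

So (10) gives $\mu(y)=Ce^{-\beta\tilde E(y)+o(\beta)}$. For adjacent metastates it follows that
$$Q(y,w)=e^{-\beta(\tilde E(w)-\tilde E(y))^++o(\beta)}. \tag{11}$$
By (4), (6) and (F2),
$$\mathbb P_y(\mathcal G_{K,K})=(1+o(1))\sum_\gamma Q(\gamma),$$
where the sum is over the finitely many self-avoiding paths of $K$ steps from $y$. Now apply (11). ∎

**Remark.** Lowering the temperature of a fixed landscape never gives agreement with probability tending to one. By (11), $Q(m,s_m)\to1$ for every valley. Also $\liminf Q(s_m,m)>0$, since downhill probabilities have positive limits. For $K\ge3$, inequality (5) then gives
$$\limsup_{\beta\to\infty}\mathbb P_m(\mathcal A_{k,K})<1.$$
A high-probability statement at low temperature must therefore let the landscape vary. This is why the uniformity of Theorem A matters.

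## 7. Examples and sharpness

All examples use the Metropolis chain and the level-1 valleys of [AW]. We first recall their definition.

The *height* between two states is the least possible maximum energy of a path joining them. A path attaining it is *minimal*. The core $V_<(m)$ consists of the states whose height to $m$ is strictly smaller than their height to any other local minimum. A state $x$ lies in $V(m)$ if $m$ minimizes the height from $x$ among local minima, and every minimal path from $x$ to another minimizer meets $V_<(m)$.

With at least three local minima, these valleys give *metabasins of order $\varepsilon$* if, for each $m$:

* the height from $m$ to every other minimum is at most $E(s_m)+\varepsilon$;
* at least two other minima can be reached from $s_m$ by minimal paths that are unimodal in energy and meet only the target valley.

Both conditions hold in each example below, with descending paths in the second.

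### Example 1: the coefficient $\binom K2$ is sharp

Take three states with distinct negative energies and $n$ states with distinct energies in $[0,\varepsilon]$. Join all pairs, except pairs of negative states.

The negative states are the only local minima. Every other state is adjacent to all three, so it is non-assigned. All blocks are singletons, so $\theta=0$ and $a=1$. Also $\eta=n$.

Let $n\to\infty$, $\beta\varepsilon\to0$ and $K=o(\sqrt n)$. The nonzero entries of $Q$ are uniformly $(1+o(1))/n$. The same then holds for all entries of $Q^2$, and hence of every $Q^t$ with $t\ge2$. Thus
$$\rho\sim1/n,\qquad\Lambda_{K,K}(y)\sim\tbinom K2/n,\qquad\Delta_{K,K}(y)=O(K/n^2).$$
Theorem A(ii) gives $\mathbb P_y(\mathcal G_{K,K}^c)\sim\binom K2\rho$. So for $k=K$, the bounds on the failure probability given by (1) and (3) are both asymptotically attained.

### Example 2: disordered wells on the hypercube

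Let $n\ge3$ and $g>0$. Give the odd vertices of $\{0,1\}^n$ energies in $[0,\varepsilon]$. Replace each even vertex by a *well*: a connected graph with at most $v$ states, energies at most $-g$, and a single local minimum. Attach each hypercube edge to an arbitrary state of the corresponding well. All energies are distinct and otherwise arbitrary.

Heights inside a well are negative, while leaving it requires nonnegative energy. An odd vertex has descending paths to $n$ different minima, each passing through a single well. Hence the wells are the valleys and their own cores, and the odd vertices are non-assigned. Here $\eta=n$ and $a=1$.

**Claim.** *Let $n\to\infty$ with $\beta\varepsilon\le1$, $n^2v^2e^{-\beta g}\to0$ and $3\le K\le n$. Then $\min_y\mathbb P_y(\mathcal G_{K,K})\to1$ if and only if $K=o(n)$. The same holds for $\mathcal A_{K,K}$.*

*Proof.* Use the conductances $e^{-\beta\max(E(x),E(x'))}$. For distinct $x,x'$ in a well $V$, the standard renewal bound (see [AW, Lemma 2.5 and Proposition 2.8]) gives
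$$\mathbb P_x(\text{leave }V\text{ before visiting }x')\le\frac{\operatorname{cap}(x,V^c)}{\operatorname{cap}(x,x')}\le n(v-1)e^{-\beta g},$$
where cap denotes effective conductance. The numerator is bounded using the $n$ boundary edges, and the denominator using one path inside $V$.

A tour to the minimum, through the other states and back has at most $v+1$ legs. So $\theta\le nv^2e^{-\beta g}$, and $K\theta\to0$.

The chain $Z$ moves on the hypercube, with transition probabilities in $[1/(en),e/n]$. Hence $Q^2(x,x)$ lies in the same interval, and $Q^3(x,x)=0$. There are at most $3n^2$ closed walks of length four at $x$. By (7), $Q^t(x,x)\le3e^4/n^2$ for all $t\ge4$. Therefore
$$\frac{K-1}{en}\le\Lambda_K\le\frac{eK}n+\frac{3e^4K^2}{n^2}.$$
Apply the Corollary. ∎

Examples 1 and 2 have the same $\eta$ and $a$. Yet agreement breaks down at $K$ of order $\sqrt n$ in the first and of order $n$ in the second. The quantity $\Lambda_K$ detects this difference.

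### Example 3: proof of Theorem B(iii)

Take states $m_1,m_2,m_3$ with distinct negative energies, all joined to a state $s$ of energy $0$. Add $K$ rooted $K$-ary trees, each with levels $1,\dots,K$. Join every root to $s,m_1,m_2,m_3$, and join all leaves to one another.

Fix $\varepsilon''\in(\varepsilon',\varepsilon)$. Give the states on level $l$ distinct energies close to $l\varepsilon''$. Choose them so that the root energies and all parent-to-child increments lie in $[\varepsilon',\varepsilon]$, and the leaf energies differ by at most $\varepsilon$.

The $m_i$ are the only local minima. Every other state has a descending path to each $m_i$ that avoids the other two, so it is non-assigned. Thus all blocks are singletons, $s_{m_i}=s$, and $\eta\ge K$. All hypotheses of (c) hold.

With singleton blocks, $\mathcal A_{K,K}=\mathcal G_{K,K}$. Indeed, every sojourn is thorough, and a repetition $Y_j=Y_l$ with $j<l\le K$ puts $Y_{j+1}$ in $\mathcal V(Y_j)$.

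Consider a self-avoiding path of $K$ steps from $m_1$. It cannot reach a leaf before its last step, so it uses no edge between leaves. It cannot step from a child to its parent, since the parent has already been visited. At most three of its steps end in $\{s,m_2,m_3\}$. Every other step raises $\tilde E$ by at least $\varepsilon'$. By Theorem B(ii), the rate is at least $(K-3)\varepsilon'$. ∎
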